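# Cells, folds, and the number of edges in a thrackle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known upper bound on the number $m$ of edges of an $n$-vertex thrackle is Filković's $m\le\frac54(n-1)$. We strengthen it for connected thrackles with $m>n$: each cell of the drawing that is assigned $k$ of the vertices on its boundary lowers the bound by $(k-3)/4$. We also prove Conway's conjecture for thrackles whose vertices lie on at most seven cells; it was known for three. With no hypothesis on the drawing, we lower the best known bound for all $17\le n\le 33$ except $n=32$. We do not lower the asymptotic constant $5/4$ for unrestricted drawings.

## 1. Introduction

A *thrackle* is a drawing of a simple graph in the plane in which every two edges meet exactly once, at a common endpoint or at a proper crossing. As usual, drawings are taken to be polygonal and in general position, and we regard them as lying on the sphere. A *cell* is a component of the complement of the drawing. We write $n$ and $m$ for the numbers of vertices and edges, and call $m-n$ the *excess*. Conway conjectured that $m\le n$ for every thrackle [12].

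### Previous results

Lovász, Pach and Szegedy [8] proved $m\le 2n-3$. The leading constant was then lowered to

- $3/2$ by Cairns and Nikolayevsky [1];
- $167/117$ by Fulek and Pach [5];
- $1.4$ by Goddyn and Xu [7];
- $1.3984$ by Fulek and Pach [6];
- $1.393$ by Xu [13];
- $18/13$ by Tóth and by Scoppetto, and then $4/3$ by Simon and by Tomar (see [11]).

The current record is the following computer-assisted theorem.

**Theorem F** (Filković [4, Theorems 1.1 and 1.2]).

1. *Every thrackle with $n\le16$ has $m\le n$.*
2. *Every thrackle with $n\ge5$ has $m\le\lfloor 5(n-1)/4\rfloor$.*

Filković also shows that part 1 and the standard surface embeddings of thrackles cannot by themselves give a constant below $5/4$.

In another direction, Conway's conjecture is known when all vertices lie on the boundary of one cell [10, 3]. Misereh and Nikolayevsky [9] proved it when they lie on the boundaries of at most three cells.

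### New results

**Theorem 1.** *Let $G$ be a connected thrackle with $m>n$. Take $q\ge0$ distinct cells and pairwise disjoint nonempty vertex sets $U_1,\dots,U_q$, where $U_i$ lies on the boundary of the $i$-th cell. Let $s=n-\sum_i|U_i|$. Then*

$$\text{(a)}\qquad m\ \le\ \frac54(n-1)-\frac14\sum_{i=1}^q\bigl(|U_i|-3\bigr)\ =\ n+\frac{s+3q-5}{4},$$

$$\text{(b)}\qquad m\ \le\ n+\frac{2s+3q-8}{6}\qquad\text{and}\qquad 2s+3q\ge22 .$$

The case $q=0$ of (a) is Filković's inequality. Inequality (a) is stronger as soon as some cell has four vertices on its boundary. By (b), a connected thrackle whose vertices lie on $d\ge3$ cells has $m\le n+(d-3)/2$. This is $(1+o(1))n$ when $d=o(n)$.

**Corollary 2.** *Let $G$ be any thrackle, connected or not.*

1. *If all but $s$ vertices lie on the boundary of one cell, then $m\le n+\max\{0,(s-2)/4\}$. In particular, if one cell has $\alpha n$ vertices on its boundary, then $m\le(5-\alpha)n/4$.*
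2. *If all but $s$ vertices lie on the boundaries of $q$ cells and $2s+3q\le21$, then $m\le n$. In particular, Conway's conjecture holds if the vertices lie on at most seven cells, or if all but nine of them lie on one cell.*

The last result makes no assumption on the drawing.

**Theorem 3.** *For $k=1,\dots,7$, a thrackle with at least $n+k$ edges has, respectively, at least $17,20,24,27,29,32,34$ vertices.*

The resulting upper bounds on $m-n$ compare with the previous ones as follows.

| $n$ | 17–19 | 20 | 21–23 | 24 | 25–26 | 27–28 | 29–31 | 32 | 33 |
|---|---|---|---|---|---|---|---|---|---|
| Theorem F | 3 | 3 | 4 | 4 | 5 | 5 | 6 | 6 | 7 |
| Theorem 3 | 1 | 2 | 2 | 3 | 3 | 4 | 5 | 6 | 6 |

**What is not proved.** For large $n$, the gain over Theorem F depends on the drawing. If every cell has at most two vertices on its boundary, Theorem 1 gives no asymptotic gain. Whether $m\le cn$ holds for all thrackles with some $c<5/4$ remains open.

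### Inputs and method

We use two known facts. A thrackle contains no 4-cycle [8, Lemma 2.1]. Also, part 1 of Theorem F implies:

> **(B)** Every connected subgraph of a thrackle that contains two distinct cycles has at least 18 edges.

No further computation is used.

We place a new vertex in each chosen cell and join it to $U_i$. The enlarged graph is not drawn as a thrackle, but it still embeds in the sphere or the projective plane (Section 2). This extends the parity embeddings of [8, 1, 2].

A face of length four in this embedding lets us fold two edges of the thrackle into one, preserving the excess (Section 3). The fold is a relative of the edge removal in [3, 9] and reverses a vertex splitting. It works at vertices of any degree.

When no fold is possible, a cell with many chosen vertices forces a long face. We exploit this by discharging between faces (Section 4), the method of [7, 6, 11, 4].

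## 2. Starred thrackles and their surface

A *starred thrackle* is a connected thrackle $G$ together with $q\ge0$ pairwise disjoint stars, each drawn without crossings. A star consists of a *hub*, which is a point off the drawing, and at least one *spoke*. The spokes join the hub to distinct vertices of $G$ and meet $G$ only at those vertices. Thus every vertex of $G$ has at most one spoke.

Let $s$ be the number of vertices of $G$ without a spoke. Let $G^+$ be the union of $G$ and the stars. It is a connected simple graph with $n+q$ vertices and $m+n-s$ edges.

The data of Theorem 1 give a starred thrackle: put a hub in the $i$-th cell and join it to $U_i$ inside that cell.

Take a small disc around each vertex of $G^+$, oriented by the sphere. For each edge of $G^+$, attach an abstract band **with a half twist** to the two discs, at the places where the edge leaves them. Cap every boundary circle with a disc. The result is a closed connected surface $\Sigma$ in which $G^+$ is cellularly embedded.

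A *corner* is a sector between consecutive edges at a vertex. Because every band is twisted, facial walks have the following property.

> **(A)** When a facial walk is traced in the original drawing, its successive corners lie alternately on its left and on its right. In particular, its length is even.

A facial walk immediately reverses an edge only at a vertex of degree one.

**Lemma 4.** $\chi(\Sigma)\ge1$.

*Proof.* Let $C,C'$ be cycles of $G^+$, possibly equal. Let $\ell,\ell'$ be their numbers of edges in $G$. Suppose they share $a$ edges of $G$ and $b$ spokes. We compute their intersection number $C\cdot C'$ in $\Sigma$ modulo 2.

Along each edge of the drawing take two close parallel tracks, one for $C$ and one for $C'$. Join consecutive tracks by chords in the vertex discs. This gives two closed curves on the sphere.

Let $X$ be the number of their mutual crossings inside vertex discs. Their other mutual crossings correspond to the ordered pairs $(e,f)\in E(C)\times E(C')$ of vertex-disjoint edges of $G$. Let $N$ be the number of these pairs. Two closed curves on the sphere cross an even number of times, so $X\equiv N \pmod 2$.

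In $\Sigma$ use the same chords and the same track endpoints. Different bands are now disjoint, while the two tracks in a shared band cross once because of the twist. Hence
$$C\cdot C'\equiv X+a+b\equiv N+a+b \pmod 2 .$$

For $v\in V(G)$, let $d_v$ and $d'_v$ count the edges of $G$ at $v$ that belong to $C$ and to $C'$. The sum $\sum_v d_vd'_v$ counts each pair of distinct adjacent edges once and each shared edge twice. Therefore
$$N=\ell\ell'+a-\sum_v d_vd'_v .$$
Now $d_v$ is odd exactly when $C$ uses a spoke at $v$, and likewise for $d'_v$. So $\sum_vd_vd'_v\equiv b$, and
$$C\cdot C'\equiv\ell\ell'\pmod 2 .$$

The cycles of $G^+$ generate $H_1(\Sigma;\mathbb F_2)$, so the intersection form has rank at most one. This form is nondegenerate on a closed surface. Thus $\chi(\Sigma)=2-\dim H_1(\Sigma;\mathbb F_2)\ge1$. ∎

## 3. Folding

**Lemma 5.** *Let $G$ be a starred thrackle with $m>n$. Suppose that a face of $G^+$ in $\Sigma$ is bounded by a 4-cycle $p\,u\,v\,u'$, where $p$ is a hub. Then there is a starred thrackle with $n-1$ vertices, $m-1$ edges, and the same $s$ and $q$.*

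*Proof.* Since $u$ has only one spoke, $v$ is a vertex of $G$. Put $e=uv$ and $e'=vu'$. In the original drawing, $e$, $e'$ and the two spokes form a simple closed curve $Z$.

By (A), the corners of the face at $p$ and $v$ lie on one side of $Z$, and its corners at $u$ and $u'$ lie on the other. Let $P$ be the open disc on the first side. A corner contains no edge of $G^+$, so:

- no edge of $G^+$ starts into $P$ at $p$ or at $v$;
- every edge at $u$ or $u'$ that is not part of $Z$ starts into $P$.

*Step 1: $P$ contains no vertex and meets no star.*

An edge $uw$ of $G$ with $w\notin\{v,u'\}$ starts into $P$ and crosses $Z$ exactly once, on $e'$. So $w$ lies outside $\overline P$. The same holds with $u$ and $u'$ exchanged. An edge of $G$ at $v$ other than $e,e'$ starts outside $P$ and does not cross $Z$, so its other end also lies outside $\overline P$.

An edge of $G$ avoiding $u,v,u'$ crosses $Z$ exactly twice, so its ends lie on the same side. Since $G$ is connected, all vertices other than $u,v,u'$ lie outside $\overline P$.

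No spoke crosses $Z$. Each spoke not on $Z$ ends either at a vertex outside $\overline P$ or at $v$, which it approaches from outside $P$. Hence no star meets $P$.

*Step 2: $uu'$ is not an edge.*

Otherwise this edge lies in $\overline P$, and one side of the triangle $T=uvu'$ is contained in $P$. An edge vertex-disjoint from $T$ would cross $T$ three times, so it would have an end on that side. This contradicts Step 1, so every edge has an end on $T$.

A vertex outside $T$ with two neighbours on $T$ would create a 4-cycle. Hence $G$ is a triangle with pendant edges, contradicting $m>n$.

*Step 3: the fold.*

The edges of $G$ that meet $P$ fall into three classes:

- $\mathcal A$, the edges at $u$ other than $e$. Each meets $\overline P$ in one arc, from $u$ to an interior point of $e'$.
- $\mathcal A'$, the edges at $u'$ other than $e'$. Each meets $\overline P$ in one arc, from $u'$ to an interior point of $e$.
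- $\mathcal X$, the edges avoiding $u,v,u'$. Each meets $\overline P$ in one arc, from an interior point of $e$ to an interior point of $e'$.

Two edges meet only once. Thus two of these arcs with four distinct ends cross exactly when their ends alternate on $Z$. In particular, every edge of $\mathcal A$ crosses every edge of $\mathcal A'$ inside $P$, and they meet nowhere else.

Identify $\overline P$ with a round disc. Erase $e$, $e'$, the vertex $u'$ and the spoke $pu'$, and redraw as follows.

- Replace each arc of $\mathcal A\cup\mathcal X$ by the straight chord with the same ends.
- Replace each arc of $\mathcal A'$ by the straight chord from $u$ to its end on the former edge $e$.
- Add the straight chord $uv$ as a new edge.

We check that every two edges still meet exactly once.

No arc of $\mathcal X$ ends on the part $u\,p\,u'$ of $Z$. So moving an end from $u'$ to $u$ changes no alternation with an arc of $\mathcal X$. Each edge of $\mathcal X$ therefore still meets each surviving edge exactly once. It also crosses the chord $uv$ exactly once.

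The edges of $\mathcal A\cup\mathcal A'$ and the new edge $uv$ pairwise meet at $u$ and nowhere else. In particular, no parallel edges arise.

The remaining edges at $v$ meet the new edge only at $v$. Their intersections with all other surviving edges are unchanged.

The result is a connected thrackle. By Step 1, the remaining spokes are still uncrossed. The hub $p$ keeps the spoke $pu$, so $q$ is unchanged. The only deleted vertex had a spoke, so $s$ is unchanged. ∎

Call a starred thrackle *reduced* if $G$ has minimum degree at least two and every face of $G^+$ in $\Sigma$ has length at least six.

**Proposition 6.** *Every starred thrackle with $m>n$ can be replaced by a reduced one with the same excess and with no larger $s$ or $q$. Every reduced starred thrackle satisfies*
$$2m-n\le 2s+3q-3. \tag{1}$$

*Proof.* Apply the following two operations for as long as possible.

- Delete a vertex of degree one in $G$, together with its edge and its spoke, if any. Delete a hub that is left without spokes.
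- Apply Lemma 5.

Both operations lower $n$, preserve connectivity and excess, and do not increase $s$ or $q$. At the end, $G$ has minimum degree at least two.

Facial walks of $G^+$ now have even length and can reverse an edge only at a hub. This excludes length two.

Suppose a facial walk $x_0x_1x_2x_3$ of length four repeats a vertex, say $x_0=x_2$. Then it reverses at $x_1$ and $x_3$, so both are hubs. Since $x_0$ has only one spoke, $x_1=x_3$. The walk then also reverses at $x_0$, which is impossible.

So a face of length four is bounded by a 4-cycle. This cycle contains a hub, because $G$ has no 4-cycle. Lemma 5 would then apply. Hence the final starred thrackle is reduced.

Let $f$ be the number of faces of $G^+$ for a reduced starred thrackle. Then $6f\le2(m+n-s)$. By Lemma 4,
$$1\le(n+q)-(m+n-s)+f\le n+q-\tfrac23(m+n-s),$$
which rearranges to (1). ∎

Proposition 6 does not use Theorem F. It shows, without computation, that Conway's conjecture for drawings with all vertices on $d$ cells follows from the conjecture for graphs with at most $3d-5$ vertices.

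## 4. Discharging with a surplus on long faces

Throughout this section, $G$ is a reduced starred thrackle with $m>n$. We call the components of $\Sigma\setminus G$ *regions*, to distinguish them from the faces of $G^+$.

**Lemma 7.** *Every region $F$ is an open disc or an open Möbius band. Its boundary walk has even length $|F|\ge6$. If $|F|\le16$, this walk is a cycle traversed once, and no other region has the same boundary walk.*

*Proof.* Remove from $\Sigma$ an open regular neighbourhood of $G$. Suppose the piece corresponding to $F$ has $b_F\ge1$ boundary circles and Euler characteristic $2-b_F-g_F$, where $g_F\ge0$.

Replacing each piece by $b_F$ discs gives a closed connected surface of Euler characteristic
$$\chi(\Sigma)+\sum_F(2b_F-2+g_F).$$
This is at most $2$. By Lemma 4, $b_F=1$ and $g_F\le1$ for every $F$, which proves the first assertion.

The neighbourhood of $G$ consists of discs and twisted bands. Thus (A) also holds for boundary walks of regions, and their lengths are even. They never reverse an edge, since $G$ has minimum degree at least two. As $G$ is simple and has no 4-cycle, $|F|\ge6$.

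For the last assertion we argue as in [11]. If $|F|\le16$, the edges of the walk form a connected graph of minimum degree at least two. By (B), this graph is a cycle $C$.

Suppose $C$ were traversed twice, by this region or by two different regions. At each vertex of $C$, two different corners would then be bounded by the two edges of $C$. Every vertex of $C$ would have degree two, so $G=C$. This contradicts $m>n$. ∎

Call a region a *hexagon* if $|F|=6$, an *octagon* if $|F|=8$, and *short* in either case.

Give every region $F$ the charge $|F|$. Across each of its edges, a hexagon takes $2/3$ and an octagon takes $1/4$ from the region on the other side. Let $c(F)$ be the final charge, so that $\sum_Fc(F)=2m$.

**Lemma 8.** *Every region satisfies $c(F)\ge10$ and $c(F)\ge\frac23|F|$. If $y$ is a positive integer and $|F|\ge4y+12$, then $c(F)\ge10+2y$.*

*Proof.* Suppose distinct regions $F,F'$ of length at most 16 share $j\ge1$ edges. By Lemma 7 and (B),
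$$|F|+|F'|-j\ge18. \tag{2}$$
So a region adjacent to a hexagon has length at least 14, and a region adjacent to an octagon has length at least 12. Regions of length 6, 8 or 10 therefore give nothing away, and they finish with charge exactly 10.

Now let $L=|F|\ge12$. A step of the boundary walk of $F$ is *covered by $S$* if the short region $S$ lies on its other side. A *run* is a maximal cyclic interval of steps covered by the same $S$. Its length is at most $|S|<L$.

Consider two cyclically consecutive runs, covered by $S$ and $S'$; they coincide if there is only one run. Let $g\ge0$ be the number of uncovered steps between them. We claim that
$$g\ge(9-|S|)+(9-|S'|). \tag{3}$$

If $S\ne S'$, apply (B) to the union of their boundary cycles and these $g$ steps.

If $S=S'$, then $g\ge1$ by maximality of runs. The $g$ steps form a walk without reversals that starts and ends on the boundary cycle of $S$ and uses none of its edges. The union of this walk and that cycle is connected, has minimum degree at least two, and is not a cycle. So (B) gives $g\ge18-|S|$, which implies (3).

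Suppose there are $h$ hexagon runs of total length $a$, and $k$ octagon runs of total length $b$. Summing (3) around the walk gives
$$a+b+6h+2k\le L. \tag{4}$$
The region $F$ gives away $\gamma=\frac23a+\frac14b$. Since $a\le6h$,
$$\gamma\le\tfrac13(a+6h)+\tfrac14b\le\tfrac13L .$$
Thus $c(F)\ge\frac23L$.

It remains to prove that
$$c(F)\ge10+2\lfloor (L-12)/4\rfloor .$$
This follows from $c(F)\ge\frac23L$ when $L=18$, $L=22$ or $L\ge24$. Four lengths remain.

- **$L=12$.** By (2), $h=0$ and $b\le2k$. By (4), $b\le6$. So $\gamma\le\frac32$ and $c(F)\ge10$.
- **$L=14$.** By (2), $a\le2h$, so $\frac23a\le\frac14(a+6h)$. By (4), $\gamma\le\frac{14}4$, and $c(F)\ge10$.
- **$L=16$.** If $h=0$, then $\gamma\le4$. If $h\ge2$, then $a+b\le4$ and $\gamma\le\frac83$. If $h=1$, then $a\le4$ by (2), and by (4) either $b=0$ or $a+b\le8$; so $\gamma\le\frac{11}3$. In all cases $c(F)\ge12$.
- **$L=20$.** If $h=0$, then $\gamma\le5$. If $h\ge2$, then $a+b\le8$ and $\gamma\le\frac{16}3$. If $h=1$, then $a\le6$ and $a+b\le14$, so $\gamma\le6$. In all cases $c(F)\ge14$. ∎

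## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Put $x=m-n\ge1$. We prove that every starred thrackle of excess $x$ satisfies
$$4x\le s+3q-5,\qquad 6x\le2s+3q-8,\qquad 22\le2s+3q .$$
The right-hand sides are increasing in $s$ and $q$. By Proposition 6, we may therefore assume that the starred thrackle is reduced.

*(a)* In $\Sigma$, each star lies in a single region, apart from its ends on $G$. Suppose the region $F$ contains $q_F$ hubs, $t_F$ spokes and $f_F$ faces of $G^+$. Let $\chi_F=1$ if $F$ is a disc and $\chi_F=0$ if it is a Möbius band. Then
$$\chi_F=q_F-t_F+f_F .$$
The faces inside $F$ have total length $|F|+2t_F$, and each has length at least six. Hence
$$|F|\ge4t_F-6q_F+6\chi_F. \tag{5}$$

Put $y_F=t_F-3q_F$. We claim that
$$c(F)\ge10\chi_F+2y_F. \tag{6}$$
If $y_F\le0$, this follows from $c(F)\ge10$. If $y_F\ge1$, then $q_F\ge1$, and (5) gives
$$|F|\ge4y_F+6+6\chi_F .$$
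For a disc, (6) is now the last assertion of Lemma 8. For a Möbius band, $c(F)\ge\frac23|F|\ge2y_F$. This proves (6).

By Lemma 4,
$$\sum_F\chi_F=\chi(\Sigma)-n+m\ge x+1 .$$
Also $\sum_Fy_F=n-s-3q$. Summing (6) gives
$$2n+2x=2m\ge10(x+1)+2(n-s-3q),$$
that is, $4x\le s+3q-5$.

*(b)* By (1), $n+2x\le2s+3q-3$. Part (a), applied to $G$ with no stars, gives $n\ge4x+5$. Together these yield $6x\le2s+3q-8$.

By part 1 of Theorem F, $n\ge17$. So $19\le n+2x\le2s+3q-3$, and $2s+3q\ge22$. ∎

**Proof of Corollary 2.** Let $K$ be a component of $G$. Every cell of $G$ lies in a cell of $K$, and a vertex of $K$ on the boundary of the former is on the boundary of the latter. If $K$ has positive excess, Theorem 1 therefore applies to it with some $q_K\le q$ cells and $s_K$ unassigned vertices, where $\sum_Ks_K\le s$.

For part 1 we have $q_K\le1$. By (a), each component of positive excess has excess at most $(s_K-2)/4$. If there is such a component, the total excess is at most $(s-2)/4$. Otherwise $m\le n$.

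For part 2 we have $2s_K+3q_K\le21$. By (b), no component has positive excess. ∎

## 6. Proof of Theorem 3

Put
$$(a_1,\dots,a_7)=(18,22,27,31,34,38,41).$$
We show by induction on $k$ that a thrackle of excess at least $k$ has at least $a_k$ edges. Theorem 3 follows: after deleting edges until exactly $n+k$ remain, we get $n\ge a_k-k$.

The case $k=1$ is part 1 of Theorem F. Let $2\le k\le7$, and take a counterexample with the fewest edges and, subject to this, the fewest vertices. It has excess exactly $k$ and minimum degree at least two, and none of its components is a cycle.

**A weighted cubic multigraph.** Suppress all vertices of degree two, and weight each resulting edge by the length of the path it represents. Split each vertex of degree greater than three into a tree of vertices of degree three, giving the new edges weight zero. We obtain a cubic multigraph $Q$, possibly with loops, of excess $k$. It has $2k$ vertices and $3k$ edges.

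A subgraph of $Q$ of excess $j$ corresponds to a subgraph of the thrackle of excess at least $j$, whose number of edges equals its weight. Indeed, its intersection with each new tree is a forest, and replacing a nonempty forest by one vertex cannot lower the excess. By induction, for $1\le j<k$, such a subgraph has weight at least $a_j$.

Increase a weight if necessary so that the total weight is exactly $M=a_k-1$. For $1\le i<k$ put $D_i=M-a_{k-i}$. Then:

> A deletion of edges and vertices that lowers the excess of $Q$ by $i$ removes weight at most $D_i$.

Write $w(e)$ for the weight of an edge $e$. Let $S(v)$ be the total weight at a vertex $v$, counting a loop twice. For an edge $e=uv$ put $T(e)=S(u)+S(v)-w(e)$. Since $Q$ is cubic,
$$\sum_ew(e)=M,\qquad\sum_vS(v)=2M,\qquad\sum_eT(e)=5M .$$

**Deleting an edge** lowers the excess by one. So $w(e)\le D_1$, and
$$M\le3kD_1. \tag{7}$$

**Deleting a vertex** $v$ lowers the excess by two if $v$ has no loop, so $S(v)\le D_2$. If $v$ has a loop, the excess drops by one, so $S(v)\le2D_1$. For $k\ge3$ we get
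$$2M\le2k\max\{D_2,\,2D_1\}. \tag{8}$$

**Deleting both ends of a non-loop edge** $e$ removes $5-j$ edges, where $j\in\{0,1,2\}$ is the number of edges counted twice in $T(e)$. These are the loops at the ends of $e$ and the edges parallel to $e$. The excess drops by $3-j$, so $T(e)\le D_{3-j}+jD_1$.

If $e$ is a loop and $f$ is the other edge at its vertex, then $w(e)+w(f)\le D_1$, so $T(e)=3w(e)+2w(f)\le3D_1$. For $k\ge4$ we get
$$5M\le3k\max\{D_3,\,D_2+D_1,\,3D_1\}. \tag{9}$$

Each value of $k$ now gives a contradiction.

| $k$ | $M$ | $D_1,D_2,\dots$ | inequality | it would give |
|---|---|---|---|---|
| 2 | 21 | 3 | (7) | $21\le18$ |
| 3 | 26 | 4, 8 | (8) | $52\le48$ |
| 4 | 30 | 3, 8, 12 | (9) | $150\le144$ |
| 5 | 33 | 2 | (7) | $33\le30$ |
| 6 | 37 | 3, 6 | (8) | $74\le72$ |
| 7 | 40 | 2, 6, 9 | (9) | $200\le189$ |

This completes the induction. ∎
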